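\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mod}{\mathbf{Mod}\text{-}}
\newcommand{\hTor}{\mathbf{Tor}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\col}{colim}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{On the homology of unitary groups with polynomial coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

\paragraph*{Presentation of the main results}

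We give a short proof of a theorem of Djament \cite{Dj}, which expresses the stable homology of unitary groups with polynomial coefficients in terms of their untwisted homology and of functor homology.

\begin{thi}[Djament]\label{th-1}
Let $A$ be any ring with anti-involution, $\mathbf{P}(A)$ the category of finitely generated projective left $A$-modules, and $F$ a polynomial functor from $\mathbf{P}(A)$ to abelian groups. For every $n$,
$$\col_m H_n\big(U_{m,m}(A);F(A^{2m})\big)\simeq\bigoplus_{i+j=n}H_i\big(U_{\infty,\infty}(A);\Tor_j^{\mathbf{P}(A)}(\Z[T],F)\big).$$
Here $T(V)$ is the set of all hermitian forms on $V$, degenerate or not, and the action on the right is trivial.
\end{thi}

We work in the full generality of \cite[Corollary~5.4]{Dj}: an additive category with duality, either sign, and analytic coefficients. We also obtain the natural form of the isomorphism (Theorem~\ref{th-main}) and the comparison of categories from which Djament derives it (Theorem~\ref{th-cat}).

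Finite fields had been treated by Djament and Vespa \cite{DV}. For general linear groups, which form a special case, the result is due to Betley \cite{Be} and Suslin \cite[Appendix]{FFSS} over finite fields, and to Scorichenko \cite{Sco} over all rings.

The same proof applies to the groups $O_m(A)$ of the forms $X_1^2+\dots+X_m^2$.

\begin{thi}\label{th-2}
Let $A$ be a commutative ring containing $1/2$. Suppose that $A$ is a field of characteristic zero, or that for each $a\in A$ there is $c\in\N$ such that $c-a^2$ is a sum of squares. With $T$ the functor of quadratic forms and $F$ analytic,
$$\col_m H_n\big(O_m(A);F(A^m)\big)\simeq\bigoplus_{i+j=n}H_i\big(O_\infty(A);\Tor_j^{\mathbf{P}(A)}(\Z[T],F)\big).$$
\end{thi}

In \cite[\S 6]{Dj} this formula is proved for fields and for certain localised rings of integers. It is also proved there for $n=0$ over a larger class of rings, with higher degrees left as a question. Theorem~\ref{th-2} answers that question (Remark~\ref{rq-question}).

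\paragraph*{Presentation of the methods}

The proof in \cite{Dj} passes from groups to the category of nondegenerate spaces, and then to the category of all hermitian spaces by a derived Kan extension. The error terms are removed by Scorichenko's criterion (see also \cite{Dj09}). This criterion asks for a splitting of cross effects that is natural on split monomorphisms. The splitting is built from connectivity and factorisation properties of embeddings in hyperbolic spaces \cite[Proposition~2.12 and Lemma~5.2]{Dj}. The later extension \cite{Dj17} also rests on variants of this criterion. Our proof of Theorem~\ref{th-1} needs none of these steps.

Let $E_\infty$ be the infinite hyperbolic space and $U$ its stable unitary group. The homology of $U$ with coefficients in the permutation module of all maps $f:V\to E_\infty$ splits according to the form $q$ that $f$ induces on $V$. We use three observations.
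\begin{enumerate}
\item When $q$ is nondegenerate, a reflection shows that its summand is $H_*(U)$.
\item Adding to $f$ a map $g$ placed on unused coordinates defines commuting operators $s_g$, with $s_0=1$. They shift $q$ by the form of $g$. So they kill the difference between each summand and $H_*(U)$, and the degenerate summands never have to be computed.
\item A functor killed by such operators has no Tor against polynomial functors.
\end{enumerate}

Several ingredients come from earlier work. The first observation is the stabiliser argument of \cite[\S 2.1]{DV} and \cite[Proposition~1.4]{Dj}, with Witt's classical reflection. The operators are instances of the usual block-sum product, and a related stabilisation map occurs in \cite[Proposition~2.9]{Dj}. Making a form nondegenerate by adding another one is used, for $H_0$, in \cite[Proposition~2.10]{Dj}. The third observation follows from Pirashvili's vanishing lemma \cite{Pi} by a dimension shift modelled on Scorichenko's. Its closest antecedent is \cite[Theorem~3.3]{Dj}, on group completion of monoid-valued functors, which serves there only for non-hyperbolic groups. Our contribution is to state such a criterion for linear actions and to apply it directly to the homology of $U$. Apart from textbook homological algebra, everything we use is proved below.

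\paragraph*{Organisation of the article}

Section~\ref{s-frame} defines the stable groups. Section~\ref{s-van} proves the third observation, and Section~\ref{s-first} the first two. Theorem~\ref{th-1} follows in \S\ref{s-main}. The rest is complementary: \S\ref{s-cat} treats the category of nondegenerate spaces and Section~\ref{s-ng} proves Theorem~\ref{th-2}. The appendix lists the standard facts that we use.

\paragraph*{Some notation and conventions}
\begin{enumerate}
\item $\A$ is a small additive category, and $\Mod\A$ is the category of all functors from $\A^{op}$ to abelian groups. The letter $F$ denotes a covariant functor from $\A$ to abelian groups.
\item $\Z[S]$ is the free abelian group on a set $S$. Unmarked tensor products are over $\Z$, and are taken objectwise for functors. We write $H_*(G)$ for $H_*(G;\Z)$.
\item $P_W=\Z[\A(-,W)]$, and $\bar P_W$ is the kernel of the augmentation $P_W\to\Z$.
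\item $F$ is \emph{polynomial of degree at most $d$} \cite{EM} if, for all parallel morphisms $f,f_0,\dots,f_d$,
\begin{equation}\label{eq-pol}
\sum_{J\subset\{0,\dots,d\}}(-1)^{|J|}F\Big(f+\sum_{i\in J}f_i\Big)=0.
\end{equation}
It is \emph{analytic} if it is a filtered colimit of polynomial functors.
\end{enumerate}

\section{A framework for stable homology}\label{s-frame}

\paragraph*{Hermitian spaces}
Give $\A$ a duality, that is, an additive functor $D:\A^{op}\to\A$ and a natural isomorphism $\eta:\mathrm{Id}\to D^2$ with $D(\eta_V)\eta_{DV}=1$. We suppress $\eta$ and write $u^\dagger$ for $Du$. Then $a\mapsto a^\dagger$ is an involution of $\A(V,DV)$, and this group is contravariant in $V$ by $u^*a=u^\dagger au$. Fix $\epsilon=\pm1$ and a subfunctor in groups $\Lambda$ with
$$\{a-\epsilon a^\dagger\}\subset\Lambda(V)\subset\{a\mid a+\epsilon a^\dagger=0\},$$
and put $T(V)=\A(V,DV)/\Lambda(V)$. The two extreme choices of $\Lambda$ give the two functors $T$ allowed in \cite[\S 5.1]{Dj}.

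An element $q=[a]$ of $T(V)$ is a \emph{form}. It is \emph{nondegenerate} if its polarisation $\tilde q=a+\epsilon a^\dagger$ is invertible. For $Q\in T(E)$ and $x,y:V\to E$, the relation $[a]=[\epsilon a^\dagger]$ gives
\begin{equation}\label{eq-quad}
(x\pm y)^*Q=x^*Q+y^*Q\pm[y^\dagger\tilde Qx],\qquad[\tilde Q]=2Q.
\end{equation}
A \emph{hermitian space} is a pair $(E,Q)$. Its unitary group $U(E)$ consists of the automorphisms $\gamma$ with $\gamma^*Q=Q$; they satisfy $\gamma^\dagger\tilde Q\gamma=\tilde Q$.

The \emph{hyperbolic space} $H(V)$ is $V\oplus DV$ with the nondegenerate form $[\mathrm{pr}_1^\dagger\mathrm{pr}_2]$. Any form $[a]$ on $V$ is pulled back from it along $(1,a):V\to V\oplus DV$.

\paragraph*{Stable groups}
Fix a set $\Sc$ of hermitian spaces. For a finite subset $\lambda$ of $\Sc\times\N$, let $E_\lambda$ be the orthogonal sum of one copy of $S$ for each $(S,k)\in\lambda$, and let $U_\lambda=U(E_\lambda)$. Extending automorphisms by the identity, we form the filtered colimits
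$$U=\col_\lambda U_\lambda,\qquad F_\infty=\col_\lambda F(E_\lambda),\qquad\A(V,E_\infty)=\col_\lambda\A(V,E_\lambda).$$
Thus $H_*(U;F_\infty)=\col_\lambda H_*(U_\lambda;F(E_\lambda))$. Each $f\in\A(V,E_\infty)$ induces a form $Q(f)$ on $V$, which depends only on the $U$-orbit of $f$. The \emph{support} of $f$ is the finite set of indices at which its component is nonzero. If $f$ and $g$ have disjoint supports, then $Q(f+g)=Q(f)+Q(g)$.

\begin{defi}
The set $\Sc$ is \emph{generic} if every form on every object $V$ is $Q(g)$ for some $g\in\A(V,E_\infty)$.
\end{defi}

\begin{ex}\label{ex-gen}
The set of all hyperbolic spaces is generic. It gives the stable homology considered in \cite[\S 5.1]{Dj}.

For $\A=\mathbf{P}(A)$ with its usual duality, the set $\{H(A)\}$ is generic. Indeed, $V$ is a retract of some $A^m$, so a form on $V$ is pulled back from $A^m$, hence from $H(A^m)=H(A)^{\perp m}$. Here $U=U_{\infty,\infty}(A)$, and $H_n(U;F_\infty)$ is the left side of Theorem~\ref{th-1}.
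\end{ex}

The finitely supported permutations of $\Sc\times\N$ that preserve the first coordinate define a subgroup $\Sigma$ of $U$. A \emph{copy of $g$ away from $\lambda$} is a map $\sigma g$, with $\sigma\in\Sigma$, whose support is disjoint from $\lambda$. Such copies exist, and they are fixed by $U_\lambda$. Any two of them differ by an element of $\Sigma$ that fixes $\lambda$ pointwise, and therefore centralises $U_\lambda$.

Inner automorphisms act trivially on group homology \cite[III.8.1]{Br}. We use this in the following form.

\begin{lm}\label{lm-conj}
Let $\Gamma$ be a subgroup of $U$ and $\alpha:M\to M'$ a $\Gamma$-linear map from a $\Gamma$-module to a $U$-module. If $\sigma\in U$ centralises $\Gamma$, then $\alpha$ and $\sigma\alpha$ induce the same map $H_*(\Gamma;M)\to H_*(U;M')$.
\end{lm}

\section{A vanishing tool in functor homology}\label{s-van}

This section does not use the duality. Fix a family $(W_\alpha)$ of objects of $\A$ and put $I=\bigoplus_\alpha\bar P_{W_\alpha}$.

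\begin{lm}[Pirashvili]\label{lm-pira}
If $F$ is polynomial of degree at most $d$, then $\Tor^\A_*(I^{\otimes(d+1)}\otimes X,F)=0$ for every $X$ in $\Mod\A$.
\end{lm}

\begin{proof}
The values of $I$ are free, so $I^{\otimes(d+1)}\otimes-$ is exact. Resolving $X$ by sums of functors $P_W$, it suffices to show that every functor
$$Y=\bar P_{V_0}\otimes\dots\otimes\bar P_{V_d}\otimes P_W$$
is projective and satisfies $Y\otimes_\A F=0$. Let $Z=V_0\oplus\dots\oplus V_d\oplus W$, and let $e_i$ be its projector onto $V_i$. Then $P_Z=P_{V_0}\otimes\dots\otimes P_{V_d}\otimes P_W$, and $Y$ is the image of the idempotent $\prod_i(1-(1-e_i)_*)$ of $P_Z$. So $Y$ is projective, and $Y\otimes_\A F$ is the image in $F(Z)$ of
$$\prod_i\big(1-F(1-e_i)\big)=\sum_J(-1)^{|J|}F\Big(1-\sum_{i\in J}e_i\Big),$$
which is zero by \eqref{eq-pol}.
\end{proof}

\begin{defi}
A system of \emph{translations} on $X\in\Mod\A$ consists of an endomorphism $s_g$ of $X(V)$ for each $V$, each $\alpha$ and each $g:V\to W_\alpha$, such that:
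\begin{enumerate}
\item[(T1)] $u^*s_g=s_{gu}u^*$ for every $u:V'\to V$;
\item[(T2)] the translations of $X(V)$ commute with each other;
\item[(T3)] $s_g$ is the identity when $g=0$.
\end{enumerate}
An element of $X(V)$ is \emph{transient} if some finite product of translations kills it. The functor $X$ is \emph{transient} if all its elements are.
\end{defi}

By (T1) and (T2), the transient elements form a subfunctor of $X$.

\begin{thm}\label{th-van}
If $X$ is transient and $F$ is analytic, then $\Tor^\A_*(X,F)=0$.
\end{thm}

\begin{proof}
Tor commutes with filtered colimits, so we may assume that $F$ has degree at most $d$. By (T1), the rule $[g]\otimes x\mapsto s_gx$ defines morphisms $P_{W_\alpha}\otimes X\to X$. By (T3), they restrict to
$$\mu:I\otimes X\to X,\qquad([0]-[g])\otimes x\mapsto x-s_gx.$$
This morphism is onto: if $s_{g_1}\cdots s_{g_k}x=0$, then
$$x=\sum_{l=1}^k(1-s_{g_l})\,s_{g_{l+1}}\cdots s_{g_k}x.$$
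The operators $1\otimes s_g$ make $I\otimes X$ a transient functor, and $\mu$ commutes with translations by (T2). We can therefore iterate, and obtain an exact sequence
$$0\to X'\to I^{\otimes(d+1)}\otimes X\to X\to0$$
whose middle term is transient and whose surjection commutes with translations. The kernel $X'$ is then stable under translations, so it is transient too. Lemma~\ref{lm-pira} gives
$$\Tor_0^\A(X,F)=0,\qquad\Tor^\A_{n+1}(X,F)\simeq\Tor^\A_n(X',F).$$
The result follows by induction on $n$, for all transient functors at once.
\end{proof}

\section{Stable homology of unitary groups: first results}\label{s-first}

Here $\Sc$ is arbitrary. For $j\geq0$, define $X_j\in\Mod\A$ by
$$X_j(V)=H_j\big(U;\Z[\A(V,E_\infty)]\big)=\col_\lambda H_j\big(U_\lambda;\Z[\A(V,E_\lambda)]\big).$$
Sorting the maps $f$ by the value of $Q(f)$ gives $X_j(V)=\bigoplus_{q\in T(V)}X_j(V,q)$. Let $\pi:X_j(V,q)\to H_j(U)$ be induced by the augmentation, and let $N_j(V,q)$ be its kernel. The maps $\pi$ assemble into the morphism
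$$\varphi_j:X_j\to H_j(U)\otimes\Z[T]$$
induced by $f\mapsto Q(f)$. Its kernel is $N_j(V)=\bigoplus_qN_j(V,q)$.

\begin{pr}\label{pr-trans}
The functor $N_j$ has a system of translations, relative to the family $(E_\lambda)$, such that $s_g$ maps $N_j(V,q)$ into $N_j(V,q+Q(g))$.
\end{pr}

\begin{proof}
Let $g\in\A(V,E_\infty)$. Given $\lambda$, choose a copy $g'$ of $g$ away from $\lambda$. The $U_\lambda$-equivariant map $f\mapsto f+g'$ induces
$$H_j\big(U_\lambda;\Z[\A(V,E_\lambda)]\big)\to X_j(V).$$
Another copy has the form $\sigma g'$, where $\sigma$ fixes $E_\lambda$ and centralises $U_\lambda$. By Lemma~\ref{lm-conj}, it induces the same map. These maps are compatible with inclusions $\lambda\subset\nu$, as one sees by taking $g'$ away from $\nu$. So they define an endomorphism $s_g$ of $X_j(V)$.

Property (T3) is clear, and (T1) holds because $g'u$ is a copy of $gu$ away from $\lambda$. For (T2), choose copies $g'$ and $h'$ away from $\lambda$ with disjoint supports. On classes coming from $\lambda$, both $s_gs_h$ and $s_hs_g$ are induced by $f\mapsto f+g'+h'$.

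Finally, $Q(f+g')=Q(f)+Q(g)$, so $s_g$ maps $X_j(V,q)$ into $X_j(V,q+Q(g))$. It commutes with $\pi$, and hence restricts to $N_j$.
\end{proof}

\begin{lm}\label{lm-refl}
Let $(E,Q)$ be a hermitian space. Suppose that $f,f':V\to E$ induce the same nondegenerate form $q$, and that $f^\dagger\tilde Qf'=0$. Then there is $\theta\in U(E)$ with $\theta f=f'$ which commutes with every element of $U(E)$ fixing $f$ and $f'$.
\end{lm}

\begin{proof}
Take the reflection in $h=f-f'$:
$$\theta=1-hr,\qquad\text{where }r=\tilde q^{\,-1}h^\dagger\tilde Q:E\to V.$$
We have $rf=1$ and $rf'=-1$. So $\theta f=f'$, and $rh=2$ gives $\theta^2=1$. By \eqref{eq-quad}, $h^*Q=2q=[\tilde q]$, and
$$\theta^*Q=Q+r^*h^*Q-[r^\dagger h^\dagger\tilde Q]=Q+r^*[\tilde q]-[r^\dagger\tilde qr]=Q.$$
If $\gamma\in U(E)$ fixes $h$, then $h^\dagger\tilde Q\gamma=h^\dagger\gamma^\dagger\tilde Q\gamma=h^\dagger\tilde Q$. Hence $r\gamma=r$ and $\gamma\theta=\gamma-hr=\theta\gamma$.
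\end{proof}

\begin{pr}\label{pr-nd}
Let $q=Q(g)$, with $g\in\A(V,E_\infty)$. Then $\pi:X_j(V,q)\to H_j(U)$ is onto. If $q$ is nondegenerate, then $N_j(V,q)=0$.
\end{pr}

\begin{proof}
Given $\lambda$, choose a copy $g'$ of $g$ away from $\lambda$. As $U_\lambda$ fixes $g'$, the map $1\mapsto[g']$ induces $\iota_\lambda:H_j(U_\lambda)\to X_j(V,q)$. The composite $\pi\iota_\lambda$ is the canonical map $H_j(U_\lambda)\to H_j(U)$. Since $\lambda$ is arbitrary, $\pi$ is onto.

Now let $q$ be nondegenerate, and let $S_\lambda$ be the set of $f:V\to E_\lambda$ with $Q(f)=q$. We claim that the canonical map $H_j(U_\lambda;\Z[S_\lambda])\to X_j(V,q)$ equals the composite
$$H_j(U_\lambda;\Z[S_\lambda])\xrightarrow{\ \pi_\lambda\ }H_j(U_\lambda)\xrightarrow{\ \iota_\lambda\ }X_j(V,q),$$
where $\pi_\lambda$ is induced by the augmentation. By Shapiro's lemma \cite[III.6.2]{Br}, the source is the direct sum of the groups $H_j(\Gamma_f)$, where $f$ runs over orbit representatives and $\Gamma_f\subset U_\lambda$ is the stabiliser of $f$. On $H_j(\Gamma_f)$, the two maps are induced by $1\mapsto[f]$ and by $1\mapsto[g']$. The supports of $f$ and $g'$ are disjoint, so Lemma~\ref{lm-refl} gives an element of $U$ that centralises $\Gamma_f$ and carries $f$ to $g'$. The claim follows from Lemma~\ref{lm-conj}.

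An element of $N_j(V,q)$ comes from the kernel of $\pi_\lambda$ for some large $\lambda$. By the claim, it is zero.
\end{proof}

\section{Stable homology of unitary groups in the generic case}

\subsection{The main result}\label{s-main}

\begin{thm}\label{th-main}
Let $\Sc$ be generic and $F$ analytic. There are isomorphisms
$$H_n(U;F_\infty)\simeq\bigoplus_{i+j=n}\Tor_i^\A\big(H_j(U)\otimes\Z[T],F\big)\simeq\bigoplus_{i+j=n}H_i\big(U;\Tor_j^\A(\Z[T],F)\big),$$
where $U$ acts trivially in the last term. The first one is natural in $F$.
\end{thm}

\begin{proof}
\emph{Step 1: $\varphi_j$ induces an isomorphism on $\Tor^\A_*(-,F)$.} By Proposition~\ref{pr-nd}, $\varphi_j$ is onto. By Theorem~\ref{th-van}, it remains to show that its kernel $N_j$ is transient.

Suppose first that $V$ carries a nondegenerate form $q_0$. For each $q\in T(V)$, choose $g$ with $Q(g)=q_0-q$. Propositions~\ref{pr-trans} and~\ref{pr-nd} give
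$$s_gN_j(V,q)\subset N_j(V,q_0)=0.$$
So every element of $N_j(V)$ is transient. An arbitrary $V$ is a retract of $V\oplus DV$, which carries the hyperbolic form. As transient elements form a subfunctor, $N_j$ is transient.

\emph{Step 2: passage to complexes.} Let $B$ be the bar resolution of $\Z$ by free right $\Z[U]$-modules, and let $K=B\otimes_U\Z$. The rule $f\mapsto Q(f)$ defines a morphism of complexes in $\Mod\A$,
$$C=B\otimes_U\Z[\A(-,E_\infty)]\longrightarrow C'=K\otimes\Z[T],$$
which induces $\varphi_j$ on $H_j$. By Step~1 and (A2), it induces an isomorphism of hyper-Tor groups $\hTor_*(C,F)\simeq\hTor_*(C',F)$. Each term of $C$ is a sum of copies of $\col_\lambda P_{E_\lambda}$. So it is flat, and $C\otimes_\A F=B\otimes_UF_\infty$. Thus, naturally in $F$,
$$H_*(U;F_\infty)\simeq\hTor_*(K\otimes\Z[T],F).$$

\emph{Step 3: the K\"unneth formula.} By (A3), choose a quasi-isomorphism from $K$ to $H_*(U)$ with zero differential. It remains one after tensoring with $\Z[T]$, which gives the first formula.

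For the second, let $L$ be a projective resolution of $\Z[T]$. Then $K\otimes L$ is a complex of projectives quasi-isomorphic to $C'$, so $\hTor_*(C',F)$ is the homology of $K\otimes(L\otimes_\A F)$. By (A3), we may replace $L\otimes_\A F$ by its homology $\Tor_*^\A(\Z[T],F)$. This gives the last term.
\end{proof}

By Example~\ref{ex-gen}, Theorem~\ref{th-1} is the case $\A=\mathbf{P}(A)$, $\Sc=\{H(A)\}$.

\begin{rem}
Take $\A=\B^{op}\times\B$, with the duality that exchanges the factors. The unitary groups are then automorphism groups in $\B$, and $\Tor_*^\A(\Z[T],F)$ is the Hochschild homology of $\B$ with coefficients in $F$. As in \cite[\S 5.2]{Dj}, this recovers Scorichenko's theorem on general linear groups.
\end{rem}

\subsection{The category of nondegenerate spaces}\label{s-cat}

The intermediate result \cite[Theorem~5.3]{Dj} was not needed above, but it has the same proof. Let $\A^T$ be the category of hermitian spaces and form-preserving maps, and $\mathbf{H}$ its full subcategory of nondegenerate spaces.

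\begin{thm}[Djament]\label{th-cat}
For analytic $F$, the inclusion induces an isomorphism
$$H_*(\mathbf{H};F)\xrightarrow{\ \simeq\ }H_*(\A^T;F)\simeq\Tor_*^\A(\Z[T],F).$$
\end{thm}

\begin{proof}
For $\B=\mathbf{H}$ or $\A^T$, let $C^\B$ be the standard complex of projectives whose term of degree $n$ is the sum of the $P_{E_0}$ over all chains $E_0\to\dots\to E_n$ in $\B$. Then $C^\B\otimes_\A F$ computes $H_*(\B;F)$. Moreover, $C^\B(V)$ is the sum over $q\in T(V)$ of the chain complexes of the comma categories $(V,q)\downarrow\B$.

For $\B=\A^T$ these categories have initial objects, so $C^\B$ resolves $\Z[T]$. For $\B=\mathbf{H}$ they are nonempty. Hence $H_j(C^{\mathbf{H}})\to H_j(C^{\A^T})$ is onto, and its kernel is the sum of the reduced homology groups $\tilde H_j((V,q)\downarrow\mathbf{H})$. For nondegenerate $q$ the summand vanishes, again because there is an initial object.

For $E'$ in $\mathbf{H}$ and any $g:V\to E'$ in $\A$, let $s_g$ be induced by the functor $(E,f)\mapsto(E\perp E',(f,g))$. It shifts $q$ by the form that $g$ induces, and (T1) is clear. The symmetry of $\perp$ gives (T2), and the natural map $E\to E\perp E'$ gives (T3). As in Step~1 above, the kernel is transient. Theorem~\ref{th-van} and (A2) finish the proof.
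\end{proof}

\section{Stable homology in some non-generic cases}\label{s-ng}

Let $A$ be commutative with $1/2\in A$. Take $\A=\mathbf{P}(A)$, the trivial involution, $\epsilon=1$ and $\Sc=\{(A,X^2)\}$, so that $U=O_\infty(A)$. The forms $Q(g)$ make up the submonoid $T_+(V)\subset T(V)$ of sums of squares of linear forms.

\begin{thm}\label{th-ng}
Suppose that for each $m$ and each $q\in T_+(A^m)$ there is $q'\in T_+(A^m)$ with $q+q'$ nondegenerate. Then the conclusions of Theorem~\ref{th-main} hold for $O_\infty(A)$.
\end{thm}

\begin{proof}
Only Step~1 changes. For $q\notin T_+(V)$ we have $X_j(V,q)=0$. For $q\in T_+(A^m)$, the translation $s_g$ with $Q(g)=q'$ kills $N_j(A^m,q)$. Every object is a retract of some $A^m$, so $N_j$ is transient.

By Proposition~\ref{pr-nd}, the cokernel of $\varphi_j$ is $H_j(U)\otimes(\Z[T]/\Z[T_+])$. It has the translations $y\otimes[q]\mapsto y\otimes[q+Q(g)]$. It is transient because every form on $A^m$ is a difference of two elements of $T_+(A^m)$, by the identity
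$$aX_kX_l=\Big(\frac{aX_k+X_l}{2}\Big)^2-\Big(\frac{aX_k-X_l}{2}\Big)^2.$$
By Theorem~\ref{th-van}, $\varphi_j$ induces an isomorphism on $\Tor^\A_*(-,F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-2}]
We check the hypothesis of Theorem~\ref{th-ng}. Put $q_0=\sum_kX_k^2$. Over a field of characteristic zero, $q+cq_0$ is nondegenerate for all but finitely many $c\in\N$. In the other case, for a linear form $\ell=\sum_ka_kX_k$ on $A^m$,
$$m\sum_ka_k^2X_k^2-\ell^2=\sum_{k<l}(a_kX_k-a_lX_l)^2.$$
The assumption on $A$ then shows that $cq_0-\ell^2\in T_+(A^m)$ for all large $c\in\N$. So for $q\in T_+(A^m)$ we can take $q'=cq_0-q$, with $c$ a large power of $2$.
\end{proof}

\begin{rem}\label{rq-question}
In \cite[\S 6.2]{Dj}, the formula is proved in degree $0$ when $A$ is additively generated by the elements $x$ for which $1-x^2$ is a sum of squares, and its validity in higher degrees is raised as a question. As observed there, such rings satisfy the second assumption of Theorem~\ref{th-2}, because $2x^2+2y^2-(x+y)^2=(x-y)^2$. The formula therefore holds for them in all degrees.
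\end{rem}

\appendix
\section{Functor homology}

We use the following standard facts; see \cite[Chapters~2, 3 and \S 5.7]{We}.

\begin{enumerate}
\item[(A1)] The functors $P_W$ are projective generators of $\Mod\A$. The functor $-\otimes_\A F$ preserves colimits and satisfies $P_W\otimes_\A F=F(W)$, naturally in $W$. Its left derived functors $\Tor_*^\A(-,F)$ commute with filtered colimits in both variables. In particular, filtered colimits of projectives are flat.

\item[(A2)] For a nonnegatively graded complex $C$ in $\Mod\A$, the hyper-Tor groups $\hTor_*(C,F)$ are the abutment of a natural spectral sequence with $E^2_{i,j}=\Tor_i^\A(H_jC,F)$. So a morphism of complexes that induces isomorphisms on all these terms induces one on $\hTor_*$. If the terms of $C$ are flat, then $\hTor_*(C,F)=H_*(C\otimes_\A F)$.

\item[(A3)] A nonnegatively graded complex $K$ of free abelian groups has a quasi-isomorphism to its homology, since its cycles are direct summands. The functor $K\otimes-$ preserves quasi-isomorphisms. Any nonnegatively graded complex of abelian groups has a free resolution, and is therefore linked to its homology by quasi-isomorphisms.
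\end{enumerate}

\begin{thebibliography}{FFSS}

\bibitem[Be]{Be} S.~Betley, \emph{Stable $K$-theory of finite fields}, $K$-Theory \textbf{17} (1999), 103--111.

\bibitem[Br]{Br} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Dj]{Dj} A.~Djament, \emph{Sur l'homologie des groupes unitaires \`a coefficients polynomiaux}, J.~$K$-Theory \textbf{10} (2012). Statement numbers refer to arXiv:1104.1507, April 2011.

\bibitem[Dj09]{Dj09} A.~Djament, \emph{Autour des r\'esultats d'annulation cohomologique de Scorichenko}, arXiv:0908.4492.

\bibitem[Dj17]{Dj17} A.~Djament, \emph{De l'homologie stable des groupes de congruence}, arXiv:1707.07944.

\bibitem[DV]{DV} A.~Djament and C.~Vespa, \emph{Sur l'homologie des groupes orthogonaux et symplectiques \`a coefficients tordus}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010); arXiv:0808.4035.

\bibitem[EM]{EM} S.~Eilenberg and S.~Mac~Lane, \emph{On the groups $H(\Pi,n)$, II}, Ann. of Math. \textbf{60} (1954), 49--139.

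\bibitem[FFSS]{FFSS} V.~Franjou, E.~Friedlander, A.~Scorichenko and A.~Suslin, \emph{General linear and functor cohomology over finite fields}, Ann. of Math. \textbf{150} (1999), 663--728.

\bibitem[Pi]{Pi} T.~Pirashvili, \emph{Higher additivizations}, Trudy Tbiliss. Mat. Inst. Razmadze \textbf{91} (1988), 44--54.

\bibitem[Sco]{Sco} A.~Scorichenko, \emph{Stable $K$-theory and functor homology over a ring}, thesis, Evanston, 2000.

\bibitem[We]{We} C.~Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}
\end{document}
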